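# Inference Systems with Corules for the Confluence of Ground Rewriting Modulo Associativity and Commutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confluence of a finite ground rewrite system can be decided in polynomial time. The known procedures break down when some symbols are associative and commutative (AC), because such systems contain Petri nets. In this paper we prove that confluence of ground rewriting modulo AC is decidable, for any number of AC and free symbols, and that it is Ackermann-complete. One AC symbol and one unary symbol suffice for the lower bound. We characterize confluence by a *generalized inference system* whose rule closes a pair of terms under reduction and whose *corules* demand a finite argument that the two terms meet. In this form, confluence reduces to finitely many reachability and home-space problems for Petri nets. Our decomposition of terms into layers also shows that universality of monotone AC tree automata is decidable, which answers the remaining half of Problem 101 in the RTA list of open problems.

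## 1. Introduction

A rewrite system is *confluent* if any two reductions from the same term can be extended so that they meet. Confluence is undecidable in general. The classical exception is given by *ground* systems, whose rules contain no variables. Their confluence is decidable [Oya87, DHLT90], even in polynomial time [CGN01, Tiw02, Fel18]. Their whole first-order theory of rewriting is decidable as well [DT90].

Many rewrite systems have associative and commutative operators, such as a sum or a parallel composition. For ground rewriting modulo AC, both convertibility [NR91] and reachability [MR98] are decidable. Confluence is known to be decidable and EXPSPACE-hard for *commutative semi-Thue systems*, whose signature has one AC operator and constants only [VRL01]. To our knowledge, its decidability has remained open in the presence of any further operator. The proofs based on tree automata do not carry over, since they complement sets of predecessors. Modulo AC these sets include the reachability sets of Petri nets, for which inclusion is undecidable [Hac76].

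Confluence, however, has a special shape: *whatever* reductions two copies of a term have made, they can *still* meet. The first half of this sentence is an invariance requirement and the second is a liveness requirement. Ciccone and Padovani [CP22] showed that properties of session types with this shape are captured by *Generalized Inference Systems* (GISs) [ADZ17, Dag19]. They express the invariant by coinductive rules, bound it by inductive *corules*, and prove completeness by the *bounded coinduction principle*.

We state our characterization of confluence in the same style, and decide it by reduction to Petri nets. On Petri nets, the inclusion of a reachability set in the inductive bound is undecidable. Its inclusion in the interpretation of the GIS is a *home-space problem*, which Jančar and Leroux showed to be decidable [JL24]. We obtain the following results.

- **Characterization.** A ground AC system is confluent if and only if a GIS with one rule and three corules relates all its convertible *layers*. These are terms whose arguments are either constants or can never become constants (Theorem 4.4).
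- **Complexity.** Confluence of ground AC systems is decidable and Ackermann-complete (Theorems 5.4 and 5.5).
- **Universality.** It is decidable whether a monotone AC tree automaton accepts every term (Theorem 6.3). This by-product uses the decomposition into layers but no corules.

**Structure of the paper.** Section 2 recalls GISs. Section 3 presents ground AC systems and shows how their reductions decompose. Confluence is characterized in Section 4 and its complexity is determined in Section 5. Section 6 deals with universality. Section 7 discusses related work and the limits of our results.

## 2. Generalized Inference Systems

An *inference system* $\mathcal I$ over a universe of *judgments* is a set of *rules*, each made of a set of premises and a conclusion. We write $\mathsf{Ind}[\mathcal I]$ for the set of judgments that have a well-founded derivation in $\mathcal I$. A set $\mathcal S$ of judgments is *consistent* with $\mathcal I$ if each of its members is the conclusion of a rule whose premises all lie in $\mathcal S$.

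**Definition 2.1** (generalized inference system [ADZ17, Dag19]). A GIS is a pair $\langle\mathcal I,\mathcal I_{\mathsf{co}}\rangle$ of inference systems over the same universe. The members of $\mathcal I_{\mathsf{co}}$ are called *corules*. The interpretation $\mathsf{Gen}[\mathcal I,\mathcal I_{\mathsf{co}}]$ is the largest subset of $\mathsf{Ind}[\mathcal I\cup\mathcal I_{\mathsf{co}}]$ that is consistent with $\mathcal I$.

Corules are drawn with a double line. The bounded coinduction principle is immediate from the definition.

**Proposition 2.2** (bounded coinduction [ADZ17]). *If $\mathcal S$ is consistent with $\mathcal I$ and $\mathcal S\subseteq\mathsf{Ind}[\mathcal I\cup\mathcal I_{\mathsf{co}}]$, then $\mathcal S\subseteq\mathsf{Gen}[\mathcal I,\mathcal I_{\mathsf{co}}]$.*

**Example 2.3** (home spaces). Take the states of a transition system as judgments, fix a set $H$ of states, and consider

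$$
\dfrac{y\quad(\text{for all } y \text{ with } x\to^* y)}{x}
\qquad\quad
\dfrac{\underline{\quad y\quad}}{x}\ \ x\to^* y
\qquad\quad
\dfrac{\underline{\qquad}}{x}\ \ x\in H
$$

The rule has its own conclusion among its premises, so it adds nothing to well-founded derivations. The inductive bound is therefore the set of states that can reach $H$. The interpretation of the GIS consists of the states that never lose the ability to reach $H$. When it includes a set $X$, one says that $H$ is a *home space* for $X$. ■

## 3. Syntax and Semantics of Ground AC Systems

We fix a finite signature made of a nonempty set $K$ of *constants* $a,b,c$ and a nonempty set of *operators* $g,h$. (Without operators, a ground system is just a finite graph.) Each operator is either *free*, with a positive arity, or binary and *AC*.

Terms are ground and are identified up to associativity and commutativity of the AC operators. So a term is either a constant or has the form $g(t_1,\dots,t_n)$, with *root* $g$ and *arguments* $t_i$. If $g$ is AC, then $n\ge2$, the order of the arguments is irrelevant, and no argument has root $g$. The *size* $|t|$ is the number of operator occurrences in this form. In examples, $+$ is AC and $f$ is free and unary.

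**Definition 3.1** (ground AC system). A *ground AC system* $R$ is a finite set of rules $l\to r$ between terms. We write $s\to t$ if, modulo AC, $t$ results from $s$ by replacing one occurrence of some $l$ with the corresponding $r$. Two terms are *joinable*, written $s\downarrow t$, if they have a common reduct. *Convertibility* $\equiv$ is the least equivalence containing $\to$. The system is *confluent* if $s\equiv t$ implies $s\downarrow t$.

This is the Church–Rosser form of confluence, which is equivalent to the usual one.

**Example 3.2.** Consider the systems

$$
R_1=\{c\to a,\ \ c\to b,\ \ a\to f(a),\ \ b\to f(b)\}
\qquad
R_2=\{a+a\to a,\ \ a\to f(b)\}
$$

and $R_3=R_2\cup\{f(b)\to a\}$. In $R_1$, the reducts of $a$ and $b$ can agree down to any depth, but they never coincide. In $R_2$, any two convertible terms of size at most one are joinable. Yet $f(b)+f(b)$ and $f(b)$ are distinct convertible normal forms. So neither system is confluent. We will see that $R_3$ is confluent. ■

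A system is *flat* if each rule has one of the forms $a\to b$, $a\to g(b_1,\dots,b_n)$ and $g(b_1,\dots,b_n)\to a$, where $n=2$ if $g$ is AC. The following transformation is standard.

**Lemma 3.3.** *From $R$ one can compute a flat system $R'$, with additional constants, that is confluent if and only if $R$ is. The two systems have the same reachability relation on the original terms.*

*Proof.* Fix a binary bracketing of the AC operators in each side of each rule, and put $c_a=a$ for every constant $a$. For each subterm $s=g(s_1,\dots,s_n)$ of a side, add a constant $c_s$, the rule $c_s\to g(c_{s_1},\dots,c_{s_n})$ and its inverse. Replace each original rule $l\to r$ with $c_l\to c_r$.

Let $\varphi$ replace every $c_s$ with $s$. In $R'$, the terms $t$ and $\varphi(t)$ rewrite to each other, and every step of $R$ can be simulated. Conversely, $\varphi$ maps a step of $R'$ to an equality or to a step of $R$. Hence $t\to^*_{R'}t'$ if and only if $\varphi(t)\to^*_R\varphi(t')$. Both claims follow, because $\varphi$ fixes the original terms. ∎

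From now on $R$ is flat, unless stated otherwise. A step from a non-constant term then either preserves the root or produces a constant. We use this fact to look at terms from the viewpoint of one operator at a time.

**Definition 3.4** (entries and layer steps). Let $g$ be an operator.

1. The *$g$-entries* of $t$ are its arguments if $t$ has root $g$. Otherwise, $t$ is its own single $g$-entry.
2. For a relation $\rho$ on terms, $s\mathrel{\rho^g}t$ means that both or neither of $s,t$ have root $g$, and that their $g$-entries can be paired into $\rho$. The pairing is by position if $g$ is free, and by some bijection if $g$ is AC.
3. If $g$ is free, a *$g$-step* applies a rule containing $g$ to the whole term. If $g$ is AC, a $g$-step uses a rule containing $g$ to replace one constant $g$-entry with two, or two with one.
4. We write $s\rightsquigarrow_g t$ if $t$ results from $s$ by a $g$-step or by a *replacement*, which substitutes a constant $b$ for a $g$-entry $e$ such that $e\to^*b$.

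Clearly ${\rightsquigarrow_g}\subseteq{\to^*}$. Inspection of the three forms of rules gives the following property.

> $(*)$ Every step is a $g$-step, or else it rewrites one $g$-entry into a term that takes its place as a $g$-entry.

The next lemma postpones the steps inside entries until they are needed.

**Lemma 3.5.** *If $s\to^*t$, then $s\rightsquigarrow_g^*u$ and $u\mathrel{(\to^*)^g}t$ for some $u$. The auxiliary reductions, which justify the replacements and relate the entries of $u$ to those of $t$, are made of steps of the given reduction that are not $g$-steps.*

*Proof.* We use induction on the length of the reduction, taking $u=s$ for length zero. Let $s\to^*t'\to t$ and let $u'$ be the term obtained for $t'$.

If the last step is not a $g$-step, then by $(*)$ it extends the auxiliary reduction of one entry, and we take $u=u'$. Otherwise it consumes some entries of $t'$, all of which are constants. The corresponding entries of $u'$ rewrite to these constants. We replace them accordingly and then perform the same $g$-step to obtain $u$. ∎

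**Definition 3.6** (stable and named terms). A term is *stable* if it does not rewrite to any constant. It is *named* if it is convertible to a constant, and *anonymous* otherwise.

The reducts of a stable term are stable and have the same root. A term can be both stable and named, as $f(b)$ is in $R_2$.

**Lemma 3.7.** *Let $s\equiv t$ and let $g$ be an operator.*

1. *The terms $s$ and $t$ are connected by a chain whose links are $g$-steps, inverse $g$-steps and pairs in $\equiv^g$.*
2. *If all $g$-entries of $s$ are named, then so are those of every term in the chain.*
3. *Suppose that $s$ has root $g$ and an anonymous argument. Then $t$ has root $g$. If $g$ is free, then $s\equiv^g t$. If $g$ is AC, then the anonymous arguments of $s$ and $t$ can be paired into $\equiv$, and the remaining arguments are either absent on both sides or form two convertible terms.*

*Proof.* Item 1 follows from $(*)$. Links in $\equiv^g$ preserve the class of each entry, and the other links only remove and add constants. This gives item 2.

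For item 3, let $g$ be free. No $g$-step or inverse $g$-step applies to a term with root $g$ and an anonymous argument, so all links are in $\equiv^g$. Now let $g$ be AC. The anonymous entries are carried along the chain up to $\equiv$. The named entries, if any, undergo a conversion of their own and never all disappear. In particular, every term in the chain has at least two entries. ∎

## 4. Confluence

A non-constant argument that is not stable can be rewritten to a constant, and anonymous arguments play no part in conversions at the root. This suggests restricting attention to the following terms.

**Definition 4.1** (layer). A *$g$-layer* is a term each of whose $g$-entries is a constant or a stable named term.

The relation $\rightsquigarrow_g$ maps $g$-layers to $g$-layers and never touches their stable entries. Every constant is a $g$-layer, and the terms it reaches by $\rightsquigarrow_g$ have only constant $g$-entries.

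Table 1 defines a GIS $\langle\mathcal J,\mathcal J_{\mathsf{co}}\rangle$ for judgments $s\bowtie_g t$, where $s$ and $t$ are $g$-layers. We abbreviate $\mathsf{Ind}[\mathcal J\cup\mathcal J_{\mathsf{co}}]$ to $\mathsf{Ind}$ and $\mathsf{Gen}[\mathcal J,\mathcal J_{\mathsf{co}}]$ to $\mathsf{Gen}$.

$$
\text{[j-all]}\ \ \dfrac{s'\bowtie_g t'\quad(\text{for all } s',t' \text{ with } s\rightsquigarrow_g^*s' \text{ and } t\rightsquigarrow_g^*t')}{s\bowtie_g t}
$$

$$
\text{[j-refl]}\ \ \dfrac{\underline{\qquad\quad}}{a\bowtie_g a}
\qquad\qquad
\text{[j-any]}\ \ \dfrac{\underline{\ s'\bowtie_g t'\ }}{s\bowtie_g t}\ \ s\rightsquigarrow_g^*s',\ \ t\rightsquigarrow_g^*t'
$$

$$
\text{[j-match]}\ \ \dfrac{\underline{\ s_i\bowtie_{h_i}t_i\quad(\text{for all } i \text{ with } s_i,t_i\in K)\ }}{s\bowtie_g t}\ \ s\equiv^g t \text{ through the pairs } (s_i,t_i)
$$

*Table 1. Generalized inference system for confluence. In [j-match], the operators $h_i$ are arbitrary.*

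The rule [j-all] and the corule [j-any] follow the pattern of Example 2.3. The corule [j-match] says when two layers have met: their entries must be convertible, and those that are constants on both sides must meet in turn. There is no premise for a pair that involves a stable entry. Such pairs will be handled by induction on the size of terms. That induction cannot handle constants, because constants may unfold forever.

**Example 4.2.** In $R_1$, the judgment $a\bowtie_f b$ follows by [j-any] from $f(a)\bowtie_f f(b)$, which follows by [j-match] from $a\bowtie_f b$. If these corules were read coinductively, the cycle would be a derivation. As corules they require a well-founded derivation, and there is none. In $R_2$, the $+$-layers $f(b)+f(b)$ and $f(b)$ have only stable entries. They cannot move by $\rightsquigarrow_+$, and [j-match] does not apply to them. ■

We first determine the inductive bound. Write $s\smile t$ if $s\equiv t$ and, in case both terms are constants, $s\downarrow t$.

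**Lemma 4.3.** *A judgment $s\bowtie_g t$ is in $\mathsf{Ind}$ if and only if*

$$
s\rightsquigarrow_g^*s',\qquad t\rightsquigarrow_g^*t'\qquad\text{and}\qquad s'\smile^g t'\qquad\text{for some } s',t'. \tag{$\dagger$}
$$

*For constants $a$ and $b$, we have $a\bowtie_g b\in\mathsf{Ind}$ if and only if $a\downarrow b$.*

*Proof.* If $s$ and $t$ are constants, then $(\dagger)$ implies $s\downarrow t$. Indeed, the paired entries of $s'$ and $t'$ are then joinable constants.

Every judgment in $\mathsf{Ind}$ satisfies $(\dagger)$, by induction on its derivation. For [j-all], the conclusion is one of the premises. The cases of [j-refl] and [j-any] are immediate. For [j-match], the induction hypothesis and the preceding observation show that the paired constants are joinable.

Next, let $a$ and $b$ have a common reduct $w$. We derive $a\bowtie_g b$ for every $g$, by induction on $|w|$. If $w$ is a constant, we use [j-refl] and [j-any]. Otherwise let $h$ be the root of $w$. Lemma 3.5 gives $a\rightsquigarrow_h^*u$ and $b\rightsquigarrow_h^*v$, where the entries of $u$ and $v$ are constants and can be paired so that each pair rewrites to an argument of $w$. The induction hypothesis and [j-match] give $u\bowtie_h v$. Then [j-any] gives $a\bowtie_h b$, and one more use of [j-match] gives $a\bowtie_g b$.

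Finally, if $(\dagger)$ holds, then the premises of [j-match] for $s'\bowtie_g t'$ are derivable by the previous paragraph. We conclude with [j-any]. ∎

**Theorem 4.4** (confluence). *The system $R$ is confluent if and only if $s\bowtie_g t\in\mathsf{Gen}$ for every operator $g$ and all convertible $g$-layers $s$ and $t$.*

*Proof.* For the "if" part, we show that $s\equiv t$ implies $s\downarrow t$ by induction on $|s|+|t|$.

Suppose that $s$, $t$ or one of their arguments is neither a constant nor stable. Rewriting it to a constant decreases the measure, and the induction hypothesis applies. So we may assume that $s$, $t$ and their arguments are all constants or stable. If $s$ and $t$ are both constants, Lemma 4.3 gives $s\downarrow t$, since $\mathsf{Gen}\subseteq\mathsf{Ind}$. By symmetry, we may now assume that $s$ is stable, with root $g$.

*Case 1: $s$ has an anonymous argument.* Lemma 3.7(3) splits $s$ and $t$ into pairs of convertible terms. Each pair consists of two arguments, or of the two terms formed by the named arguments. Each pair has a smaller measure; for the last one, this is because an anonymous argument has positive size. All these pairs are joinable by the induction hypothesis, and so are $s$ and $t$.

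*Case 2: all arguments of $s$ are named.* Then $s$ is a $g$-layer, and so is $t$ by Lemma 3.7(2). The hypothesis and Lemma 4.3 give $s'$ and $t'$ as in $(\dagger)$. Since $s$ is stable, $s'$ has root $g$, and hence so has $t'$. Consider paired arguments $s_i$ of $s'$ and $t_i$ of $t'$, which are convertible. The term $s_i$ is a constant or an argument of $s$, so $|s_i|<|s|$. The term $t_i$ is a constant or a $g$-entry of $t$, so $|t_i|\le|t|$. Thus $s_i\downarrow t_i$ by the induction hypothesis. It follows that $s'\downarrow t'$ and $s\downarrow t$.

For the "only if" part, we apply Proposition 2.2 to the set $\mathcal S$ of all judgments $s\bowtie_g t$ with $s\equiv t$. This set is consistent with [j-all], because $\rightsquigarrow_g$ preserves both layers and convertibility. To see that it is bounded, take $s\bowtie_g t\in\mathcal S$ and a common reduct $w$ of $s$ and $t$. Lemma 3.5, applied to both reductions, gives $s\rightsquigarrow_g^*s'$ and $t\rightsquigarrow_g^*t'$ with $s'\mathrel{(\to^*)^g}w$ and $t'\mathrel{(\to^*)^g}w$. Composing the pairings, we obtain $s'\downarrow^g t'$ and therefore $s'\smile^g t'$. By Lemma 4.3, the judgment is in $\mathsf{Ind}$. ∎

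**Example 4.5.** In $R_3$, the class of $b$ is $\{b\}$ and every term convertible to $a$ rewrites to $a$. So no named term is stable, and all entries of layers are constants. Two $+$-layers are convertible when they have equally many entries $b$ and both or neither contain $a$. They meet by merging their entries $a$. The only distinct convertible $f$-layers are $a$ and $f(b)$, which meet in one step. By bounded coinduction and Theorem 4.4, the nonterminating system $R_3$ is confluent. ■

**Remark 4.6.** The "if" part also applies to terms with variables. A variable is treated as a stable anonymous term of size one that is convertible only to itself. Hence confluence on ground terms and on open terms coincide for these systems. ■

## 5. Deciding Confluence

### 5.1. Petri nets

A *Petri net* $N$ has finitely many *places* and *transitions*. A *marking* is a multiset of places. A transition is a pair $(u,v)$ of markings, and it turns $m+u$ into $m+v$ for every marking $m$. We write $\mathsf{Post}^*_N(X)$ for the set of markings reachable from $X$, and $\mathsf{Pre}^*_N(X)$ for the set of markings that can reach $X$. A set of markings is *semilinear* if it is a finite union of sets $m+\mathbb N p_1+\dots+\mathbb N p_k$, and it is presented by these vectors. We rely on two published results, in which Ackermann denotes the complexity class $\mathbf F_\omega$ [Sch16].

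**Theorem 5.1.** *Given a net $N$ and semilinear sets $X$ and $H$, both of the following problems are Ackermann-complete.*

1. *Reachability: does $\mathsf{Post}^*_N(X)$ meet $H$? Hardness holds already for singletons* [LS19, CO21, Ler21].
2. *Home space: is $\mathsf{Post}^*_N(X)\subseteq\mathsf{Pre}^*_N(H)$?* [JL24]

Let $G$ be the reachability set of a second net. The inclusion of $G$ in the inductive bound $\mathsf{Pre}^*_N(H)$ of Example 2.3 is undecidable [Hac76]. Its inclusion in the interpretation of that GIS is decidable.

**Proposition 5.2.** *Given nets $M,N$ with the same places and semilinear sets $X,H$, one can decide in Ackermannian time whether*

$$
\mathsf{Post}^*_N(\mathsf{Post}^*_M(X))\subseteq\mathsf{Pre}^*_N(H).
$$

*Proof.* Add two places $\mathsf{on}_M$ and $\mathsf{on}_N$. Let the transitions of $M$ consume and restore $\mathsf{on}_M$, and those of $N$ consume and restore $\mathsf{on}_N$. Add a transition from $\mathsf{on}_M$ to $\mathsf{on}_N$. Let $H'$ consist of $H+\mathsf{on}_N$ and of all markings that contain $\mathsf{on}_M$.

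The markings reachable from $X+\mathsf{on}_M$ that lack $\mathsf{on}_M$ are exactly the markings $m+\mathsf{on}_N$ with $m\in\mathsf{Post}^*_N(\mathsf{Post}^*_M(X))$. Such a marking can reach $H'$ if and only if $m\in\mathsf{Pre}^*_N(H)$. So the inclusion holds exactly when $H'$ is a home space for $X+\mathsf{on}_M$. ∎

### 5.2. Representation of layers

A *named class* is the convertibility class of a constant. There are at most $|K|$ of them. The *image* of a $g$-layer is obtained by writing, in place of each stable $g$-entry, a symbol for its class. The entries of images are called *letters*. Each letter is a constant or a class symbol, and in both cases it determines a named class.

Let $\mathsf{St}$ be the set of pairs $(\kappa,h)$ such that the named class $\kappa$ contains a stable term with root $h$. This set determines which images exist. The symbol $\kappa$ may be an argument of a free operator $g$ if $(\kappa,h)\in\mathsf{St}$ for some $h$. It may be the single entry of an image, or an argument of an AC operator $g$, if this holds for some $h\ne g$.

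Two constants are *compatible* if they are joinable. Two letters that are not both constants are compatible if they have the same class.

**Lemma 5.3.** *Let $s$ and $t$ be $g$-layers.*

1. *The images of the $\rightsquigarrow_g$-successors of $s$ are obtained from the image of $s$ by a $g$-step, or by replacing a constant $a$ with a constant $b$ such that $a\to^*b$.*
2. *We have $s\smile^g t$ if and only if their images are related by the lifting of compatibility, in the sense of Definition 3.4(2).*
3. *We have $s\equiv t$ if and only if their images are connected by $g$-steps, inverse $g$-steps, and exchanges of a letter for a letter of the same class. Constants suffice as intermediate letters.*

*Proof.* Items 1 and 2 restate the definitions. The moves in item 3 preserve the class of the represented term. Conversely, take the chain of Lemma 3.7(1). All entries in it are named, by Lemma 3.7(2), so we can write a constant of the same class for each of them. A link in $\equiv^g$ becomes a sequence of exchanges. Any other link can be performed after exchanging the consumed letters for the constants that occur in the rule. ∎

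If $g$ is free, there are at most exponentially many images. If $g$ is AC, the images are the nonempty multisets over a set of at most $2|K|$ letters. In that case the moves of item 1 form a Petri net $N_g$, and those of item 3 form a Petri net $M_g$. Both nets have polynomial size.

### 5.3. Upper bound

**Theorem 5.4.** *Confluence of ground AC systems is decidable in Ackermannian time.*

*Proof.* By Lemma 3.3 we may assume that $R$ is flat. We compute the data used in Lemma 5.3 and then check the condition of Theorem 4.4. Every test concerning a free operator is a search among finitely many images, so we only explain the tests for AC operators.

*Step 1: reachability and convertibility of constants.* Let $\rho_0$ consist of the identity on $K$ and the rules of the form $a\to b$. Let $\rho_{n+1}$ consist of the pairs $(a,b)$ such that, for some $g$, we have $a\rightsquigarrow_g^*b$ using only replacements in $\rho_n$. Each test is an instance of Theorem 5.1(1). The sequence is increasing, and its limit $\rho$ is transitive and included in $\to^*$.

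Conversely, we show that $a\to^*b$ implies $a\mathrel\rho b$, by induction on the length of the reduction. If only constants occur in it, we use transitivity. Otherwise, the first step that produces a non-constant term is a $g$-step for some $g$. Lemma 3.5 gives $a\rightsquigarrow_g^*u$ with $u\mathrel{(\to^*)^g}b$, where all auxiliary reductions are strictly shorter. All entries along the way are constants, and so is $u$. By the induction hypothesis, all auxiliary reductions are in $\rho$, and hence $a\mathrel\rho b$.

The same procedure, applied to the flat system $R\cup R^{-1}$, computes $\equiv$ on $K$.

*Step 2: joinability of constants.* Let $J_0$ be the identity on $K$. Let $J_{n+1}$ consist of the pairs $(a,b)$ such that $a\rightsquigarrow_g^*u$, $b\rightsquigarrow_g^*v$ and $u\mathrel{J_n^g}v$ for some $g,u,v$. The test asks whether two disjoint copies of $N_g$, restricted to $K$ and started in $(a,b)$, can reach a sum of pairs from $J_n$. This is again an instance of Theorem 5.1(1).

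The sequence is increasing and contains only joinable pairs. Its limit contains every joinable pair, by the induction on the common reduct in the proof of Lemma 4.3.

*Step 3: stable classes.* We compute $\mathsf{St}$ by saturation from the empty set, considering only the images allowed by the pairs found so far. We add $(\kappa,g)$ when some such image, of a layer in $\kappa$, cannot reach by $\rightsquigarrow_g$ an image whose root is not $g$. The single letters are the images whose root is not $g$.

Every added pair is in $\mathsf{St}$. Indeed, the layer in question has root $g$, and by Lemma 3.5 it does not rewrite to a constant.

Conversely, let $t\in\kappa$ be stable with root $g$. We show by induction on $|t|$ that $(\kappa,g)$ is eventually added. The arguments of $t$ are named, by Lemma 3.7(2). Rewrite those that are not stable to constants. The result is a stable $g$-layer in $\kappa$ with root $g$. Its stable arguments are smaller than $t$, so its image is eventually allowed. All its reducts have root $g$, so $(\kappa,g)$ is then added.

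To perform the test, choose a constant $a\in\kappa$. By Lemma 5.3(3), the allowed images in $\kappa$ form the set $G=\mathsf{Post}^*_{M_g}(\{a\})$. Since $N_g$ preserves classes, $\mathsf{Post}^*_{N_g}(G)=G$. Hence Proposition 5.2 decides whether every member of $G$ can reach a marking with one token. We add $(\kappa,g)$ when the answer is negative.

*Step 4: the GIS.* Take two copies of the letters as places. Let $M$ act as $M_g$ on the second copy, and let $N$ act as $N_g$ on either copy. Let $X$ be the set of pairs $(u,u)$ with $u$ nonempty, and let $H$ be the set of sums of pairs of compatible letters. Both sets are semilinear.

By Lemma 5.3(3), $\mathsf{Post}^*_M(X)$ consists of the images of the pairs of convertible $g$-layers. By Lemmas 4.3 and 5.3, $\mathsf{Pre}^*_N(H)$ contains the image of $(s,t)$ exactly when $s\bowtie_g t\in\mathsf{Ind}$. A judgment is in $\mathsf{Gen}$ exactly when all its premises under [j-all] are in $\mathsf{Ind}$. So the condition of Theorem 4.4 for $g$ is precisely the inclusion decided by Proposition 5.2.

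Each saturation ends after polynomially many rounds. Altogether we spend exponential time on the free operators and solve polynomially many instances of Theorem 5.1, each of polynomial size. This is within Ackermannian time. ∎

### 5.4. Lower bound

For hardness, we use a free operator to restart a Petri net in a fresh compartment. The compartment can be dissolved only if the net reaches its target exactly.

**Theorem 5.5.** *Confluence of ground AC systems is Ackermann-hard, even if the only operators are one AC operator and one free unary operator.*

*Proof.* Consider a net with places $P$ and two markings $m$ and $m'$. We use the constants $P\cup\{i,r,z,e\}$ and write nonempty multisets as sums. Let $R$, which need not be flat, consist of the following rules:

1. $i\to r+m$ and $r+m'\to z$, together with $r+u\to r+v$ for each transition $(u,v)$;
2. $p\to f(i)$ for each $p\in P\cup\{i,r\}$;
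3. $f(z)\to z$ and $z+z\to z$;
4. $e\to i$ and $e\to z$.

We claim that $i\to^*z$ if and only if $m'$ is reachable from $m$. The "if" part is given by the rules in (1).

For the "only if" part, take a shortest reduction from $i$ to $z$. Suppose that it uses $f(z)\to z$. The occurrence of $f$ that is removed was created with argument $i$. The steps performed inside this argument then form a shorter reduction from $i$ to $z$, which is impossible. So no occurrence of $f$ is ever removed, and therefore the rules in (2) are not used. The constant $e$ never appears. The rules in (1) keep the total number of occurrences of $i$, $r$ and $z$ equal to one, so $z+z\to z$ never applies. Thus the reduction simulates a run of the net from $m$ and ends with the step $r+m'\to z$ applied to the whole term. This proves the claim.

If $m'$ is reachable, then $f(i)\to^*f(z)\to z$, so every constant rewrites to $z$. By (3) and structural induction, every term rewrites to $z$, and $R$ is confluent.

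If $m'$ is not reachable, then $e$ rewrites both to the normal form $z$ and to $i$, which does not rewrite to $z$. So $R$ is not confluent.

The construction takes at most exponential time, even when numbers are written in binary. Hardness follows from Theorem 5.1(1). ∎

## 6. Universality

Step 3 above looks for a term in a convertibility class that avoids all constants. A closely related search settles a question about tree automata.

**Definition 6.1** (monotone AC tree automaton [Ohs01]). A *monotone AC tree automaton* over a signature $\Sigma_0$ extends $\Sigma_0$ with finitely many constants, called *states*, some of which are *final*. It is a ground AC system with rules of the forms

$$
p\to q,\qquad g(p_1,\dots,p_n)\to q,\qquad g(p_1,\dots,p_n)\to g(q_1,\dots,q_n),
$$

where $g\in\Sigma_0$ may be a constant and the other symbols are states. The automaton is *universal* if every $\Sigma_0$-term rewrites to a final state.

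Problem 101 of the RTA list [RTA], posed by Ohsaki, asks whether universality and inclusion are decidable for these automata. Inclusion is undecidable [OTTR05], and to our knowledge universality has remained open.

The $\Sigma_0$-terms are not closed under rewriting, so the inclusion to be checked is not a home-space problem. On the other hand, its left-hand side turns out to be semilinear, and the following result applies.

**Theorem 6.2** ([Hau90, Ler13]). *Given a net $N$, a marking $m$ and a semilinear set $X$, it is decidable whether $X\subseteq\mathsf{Post}^*_N(\{m\})$.*

In [Ler13] this takes the following form. If the inclusion holds, then $X$ is already reached along some language $w_1^*\cdots w_k^*$ of transition sequences, which can be checked in Presburger arithmetic. Non-inclusion is semidecidable by Theorem 5.1(1).

**Theorem 6.3** (universality). *Given a ground AC system, a subsignature $\Sigma_0$ and a set $F$ of constants, it is decidable whether every $\Sigma_0$-term rewrites to a constant in $F$. In particular, universality of monotone AC tree automata is decidable.*

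*Proof.* By Lemma 3.3 we may assume that the system is flat. Define the *profile* of a term by $\mathsf{pr}(t)=\{a\in K\mid t\to^*a\}$. Profiles of constants are computed in Step 1 of Theorem 5.4. For sets $S_i\subseteq K$, let $g\langle S_1,\dots,S_n\rangle$ be the union of the profiles of the terms $g(a_1,\dots,a_n)$ with $a_i\in S_i$. This operation is monotone in each $S_i$.

If $t$ has root $g$ and arguments $t_1,\dots,t_n$, then

$$
\mathsf{pr}(t)=g\langle\mathsf{pr}(t_1),\dots,\mathsf{pr}(t_n)\rangle. \tag{$\ddagger$}
$$

The inclusion from right to left is clear. For the other one, let $t\to^*b$. Lemma 3.5 and one final replacement give $t\rightsquigarrow_g^*b$. In this sequence, each non-constant argument of $t$ remains untouched until it is replaced with a constant in its profile. Performing these replacements first proves the inclusion.

Let $B$ be the set of pairs $(S,h)$ such that some $\Sigma_0$-term with root $h$ has its profile included in $S$. Here a constant counts as its own root. By $(\ddagger)$, monotonicity and induction on terms, $B$ is the least set satisfying the following conditions.

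- For each constant $c\in\Sigma_0$, if $\mathsf{pr}(c)\subseteq S$, then $(S,c)\in B$.
- For each operator $g\in\Sigma_0$, if $(S_1,h_1),\dots,(S_n,h_n)\in B$ and $g\langle S_1,\dots,S_n\rangle\subseteq S$, then $(S,g)\in B$. Here $n$ is the arity of $g$ if $g$ is free. If $g$ is AC, then $n\ge2$ is arbitrary and every $h_i$ differs from $g$.

The answer to the problem is positive exactly when $B$ contains no pair $(K\setminus F,h)$. Since there are finitely many pairs, it suffices to decide whether the second condition applies to given $S$ and $g$, relative to the pairs found so far. For a free operator, this is a finite search.

For an AC operator $g$, let $\mathcal T$ be the family of sets $T$ such that $(T,h)$ has been found for some $h\ne g$. Extend the restriction of $N_g$ to $K$ with one place for each $T\in\mathcal T$ and a place $\mathsf{done}$. Add a transition from $T$ to $a$ for each $a\in T$, and from $a$ to $\mathsf{done}$ for each $a\in K\setminus S$.

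No transition consumes $\mathsf{done}$, and every transition produces a token. So a run from $S_1+\dots+S_n$ to the one-token marking $\mathsf{done}$ can be arranged as follows: it first chooses constants $a_i\in S_i$, then reduces their sum to a single constant outside $S$, and finally moves to $\mathsf{done}$. Such a run exists if and only if $g\langle S_1,\dots,S_n\rangle\not\subseteq S$.

Let $X$ be the semilinear set of multisets over $\mathcal T$ with at least two elements. The second condition applies exactly when some member of $X$ cannot reach $\mathsf{done}$. Theorem 6.2, applied to the reversed net, decides this. ∎

## 7. Concluding Remarks

We have shown that confluence of ground rewriting modulo AC is decidable and Ackermann-complete. The GIS separates three tasks. Arbitrary reductions within a layer are covered by the rule. The unfolding of constants is controlled by the corules. Stable subterms are left to an induction on size. As a result, the algorithm never has to decide an unrestricted inclusion between two Petri net reachability sets.

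The pairing of a universal rule with existential corules, and the phrasing of the completeness proof as a bounded coinduction, come from the treatment of fair termination and fair compliance by Ciccone and Padovani [CP22]. Flattening and the analysis of terms that cannot be rewritten to a constant come from the polynomial algorithms for ground confluence [CGN01, Tiw02]. In that setting the relevant layers are finite in number, whereas here they range over the markings of a net. The saturation in Step 1 follows the approach of Mayr and Rusinowitch [MR98], and it is included to obtain the complexity bound.

The closest earlier results on confluence are those of Verma, Rusinowitch and Lugiez [VRL01] for commutative semi-Thue systems, and of Leahu and Ţiplea [LT06] for marked Petri nets. Both concern a single multiset, with no nesting of operators. The Petri net results in Theorems 5.1 and 6.2 are used as black boxes. The contributions of this paper are the characterization of Theorem 4.4, the two reductions that establish the complexity of confluence, and the reduction for universality.

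Our results have some limits. The lower bound needs a free operator, so it says nothing about commutative semi-Thue systems. For universality we have proved decidability only. Finally, we have not treated AC operators with a unit. With a unit, a sum can collapse to one of its arguments without passing through a constant, so stable terms need not keep their root and the notion of layer would have to change.
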